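\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}[theorem]{Remark}

\def\Hom{{\rm{Hom}}}
\def\Ext{{\rm{Ext}}}
\def\Gr{{\rm{Gr}}}
\def\ddim{{\textbf{dim}\,}}
\def\A{{\mathbb{A}}}
\def\Z{{\mathbb{Z}}}
\def\e{{\mathbf{e}}}
\def\f{{\mathbf{f}}}
\def\fl{\longrightarrow}

\begin{document}
\title[Cluster multiplication via the Pl\"ucker relation]{Cluster multiplication in regular components via the Pl\"ucker relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dupont's multiplication formulas for cluster characters of regular modules over affine and wild quivers. Starting from the definition of the characters, it consists of a count of submodules in an almost split sequence and one induction based on the Pl\"ucker relation. The expression of these characters as generalized Chebyshev polynomials comes out as a special case.
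\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To an acyclic quiver $Q$ are attached a cluster algebra \cite{FZ} and a cluster category \cite{BMRRT}. The two are related by the \emph{Caldero-Chapoton map} $X_?$, which encodes the submodules of a representation in a Laurent polynomial \cite{CC}. A basic question is how such Laurent polynomials multiply. Caldero and Chapoton answered it for the end terms of an almost split sequence, and Caldero and Keller for objects with a one-dimensional extension space in the cluster category \cite{CK}.

Two modules in the same regular component can have a large extension space. Dupont found that the product of their characters nevertheless has a two-term expansion when the modules overlap \cite[Section 7]{Du1}. His proof has three stages. He first solves the mesh relations by \emph{generalized Chebyshev polynomials}. He then shows that these polynomials also compute characters in type $\A$, where the characters of the simple modules are proved to be algebraically independent. Finally he applies the Caldero-Keller theorem in type $\A$ and specializes. For tubes, Ding, Xiao and Xu gave an inductive treatment, which also rests on cluster multiplication theorems \cite[Section 7]{DXX}.

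Another proof can be assembled from the theory of frieze patterns, which goes back to Coxeter \cite{Cox}. By \cite{CC} the characters form a frieze, and by the denominator theorem of \cite{CK} its entries are non-zero. Such a frieze is a specialization of the universal frieze of continuants (see \cite[Section 1]{PS}), and Euler's identity for continuants finishes the argument. The last two steps can be replaced by a computation with products of $2\times 2$ matrices, as in \cite[Theorem 3.3]{CHJ}. In both versions one first has to solve the mesh relations.

In this paper we pass from the mesh relations to the multiplication formula without solving them. By induction, the six characters in the formula are, up to a common factor, the minors of a $2\times 4$ matrix, and the formula is their Pl\"ucker relation. An extra variable recording the dimension of a submodule makes the common factor visibly non-zero. Thus we need no cluster category, multiplication theorem or denominator theorem, and no continuants or transfer matrices. The Chebyshev recurrence is simply one instance of the resulting formula.

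The statements of our two lemmas are known, and we prove both in full. Lemma \ref{lem:CC} and its method are due to Caldero and Chapoton \cite[Proposition 3.10, Lemma 3.11]{CC}, and to Dom\'inguez and Geiss \cite{DG} in the generality needed here. Lemma \ref{lem:ptolemy} is the principle that local Ptolemy relations imply all of them. Its closest form is Maldonado's \cite[Lemma 2.2]{Mal}, see also \cite{CHJ}, and we do not claim the idea of an induction on the size of the polygon. The extra variable is a specialization of the principal coefficients used in \cite{Du2}. What we contribute is the one-step reduction to the Pl\"ucker relation and the resulting short route to Dupont's theorems.

Section \ref{section:background} fixes notation and states the results. Sections \ref{section:ptolemy} and \ref{section:AR} contain the two lemmas, and Section \ref{section:multiplication} combines them.

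\section{Background and main results}\label{section:background}

\subsection{The Caldero-Chapoton map}
Let $k$ be an algebraically closed field and $Q$ a finite acyclic quiver with vertex set $Q_0$. Modules are finite dimensional $kQ$-modules. We write $\ddim M\in\Z^{Q_0}$ for the dimension vector of $M$, $(\alpha_i)_{i\in Q_0}$ for the standard basis of $\Z^{Q_0}$, and $|\e|$ for the sum of the coordinates of $\e$. The Euler form is the bilinear form on $\Z^{Q_0}$ such that
$$\langle \ddim M,\ddim N\rangle=\dim\Hom_{kQ}(M,N)-\dim\Ext^1_{kQ}(M,N).$$
If $C$ is indecomposable and not projective, its Auslander-Reiten translate satisfies \cite[Section 2.4]{Ri2}
\begin{equation}\label{eq:euler}
\langle \ddim C,\e\rangle+\langle \e,\ddim\tau C\rangle=0\qquad\text{for all }\e\in\Z^{Q_0}.
\end{equation}

Let $\Gr_\e(M)$ be the projective variety of submodules of $M$ with dimension vector $\e$. Let $\chi$ be the Euler characteristic with compact supports ($l$-adic for general $k$). It is additive on partitions into locally closed subsets, multiplicative on products, and equal to $1$ on affine spaces. The \emph{cluster character} of $M$ is
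$$X_M=\sum_{\e}\chi(\Gr_\e(M))\prod_{i\in Q_0}u_i^{-\langle\e,\alpha_i\rangle-\langle\alpha_i,\ddim M-\e\rangle}\in\Z[u_i^{\pm1}\,|\,i\in Q_0].$$
In particular $X_0=1$.

\subsection{Regular components}
Assume that $Q$ is representation-infinite. A regular component $\mathcal R$ of the Auslander-Reiten quiver has the shape $\Z\A_\infty/(\tau^p)$, with $p\geq1$ in the affine case (a \emph{tube of rank $p$}) and $p=0$ in the wild case; see \cite[Section VIII.4]{ARS} and \cite{Ri1,Ri2}.

We label its quasi-simple modules $R_i$, $i\in\Z$, so that $\tau R_i\simeq R_{i-1}$. Then $R_{i+p}\simeq R_i$, and any of them may be chosen as $R_0$. Let $R_i^{(n)}$ be the module in $\mathcal R$ with quasi-socle $R_i$ and quasi-length $n$, and put $R_i^{(0)}=0$. We use two facts. The module $R_i^{(n)}$ has a filtration with factors $R_i,\ldots,R_{i+n-1}$, and for $n\geq1$ the sequence
\begin{equation}\label{eq:AR}
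0\fl R_i^{(n)}\fl R_i^{(n+1)}\oplus R_{i+1}^{(n-1)}\fl R_{i+1}^{(n)}\fl0
\end{equation}
given by a mesh of $\mathcal R$ is almost split.

\subsection{Main results}
The affine and wild cases are covered by one statement.

\begin{theorem}\label{theorem:main}
Let $Q$ be a representation-infinite acyclic quiver and $\mathcal R$ a regular component, labelled as above. For all integers $j,m,n$ with $0<j\leq n$ and $m>n-j$,
$$X_{R_j^{(m)}}X_{R_0^{(n)}}=X_{R_0^{(m+j)}}X_{R_j^{(n-j)}}+X_{R_0^{(j-1)}}X_{R_{n+1}^{(m+j-n-1)}}.$$
\end{theorem}

For $Q$ wild and $j<n$ this is \cite[Theorem 7.5]{Du1}. For tubes it gives \cite[Theorem 7.1]{Du1}:

\begin{corol}\label{corol:tubes}
Suppose that $\mathcal R$ is a tube of rank $p$. For all integers $j,l,m,n$ with $0<j+lp\leq n$ and $m>n-j-lp$,
$$X_{R_j^{(m)}}X_{R_0^{(n)}}=X_{R_0^{(m+j+lp)}}X_{R_j^{(n-j-lp)}}+X_{R_0^{(j+lp-1)}}X_{R_{n+1}^{(m+j+lp-n-1)}}.$$
\end{corol}

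The generalized Chebyshev polynomials are defined by $P_0=1$, $P_1(t_0)=t_0$ and
$$P_{n+1}(t_0,\ldots,t_n)=t_nP_n(t_0,\ldots,t_{n-1})-P_{n-1}(t_0,\ldots,t_{n-2}).$$
For $p\geq1$, reducing the indices of the variables modulo $p$ turns $P_n$ into a polynomial $P_{n,p}(t_0,\ldots,t_{p-1})$. The boundary case $j=n$ of Theorem \ref{theorem:main} gives \cite[Theorem 5.1]{Du1}:

\begin{corol}\label{corol:chebyshev}
In any regular component, for all $i\in\Z$ and $n\geq1$,
$$X_{R_i^{(n)}}=P_n(X_{R_i},\ldots,X_{R_{i+n-1}}).$$
In a tube of rank $p$, this equals $P_{n,p}(X_{R_i},\ldots,X_{R_{i+p-1}})$.
\end{corol}

\section{Mesh relations and the Pl\"ucker relation}\label{section:ptolemy}

Let $(x_{i,j})_{i,j\in\Z}$ be elements of an integral domain $\Lambda$, with $x_{i,i}=0$ and $x_{j,i}=-x_{i,j}$. The Pfaffian
$$[a,b,c,d]=x_{a,b}x_{c,d}-x_{a,c}x_{b,d}+x_{a,d}x_{b,c}$$
changes sign when two indices are exchanged and vanishes when two are equal. If each $x_{i,j}$ is replaced by $\det(v_i,v_j)$ with $v_i\in\Lambda^2$, this expression becomes an alternating $4$-linear form on $\Lambda^2$, hence zero. This is the \emph{Pl\"ucker relation}.

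\begin{lem}\label{lem:ptolemy}
Assume that $x_{i,j}\neq0$ for $i\neq j$, and that $[a,a+1,d-1,d]=0$ whenever $d-a\geq3$. Then $[a,b,c,d]=0$ for all $a,b,c,d$.
\end{lem}

\begin{proof}
We may assume $a<b<c<d$, and we use induction on $d-a$. The case $d-a=3$ holds by assumption. In general put $s=a+1$ and $t=d-1$, so that $s<t$.

For all $i,j\in\{a,b,c,d\}$ we have $[i,j,s,t]=0$. Indeed, if $\{i,j\}=\{a,d\}$ this is the assumption. Otherwise the four indices lie in an interval of length less than $d-a$, so two of them coincide or the induction hypothesis applies. Setting $v_i=(x_{i,s},x_{i,t})$, we can rewrite these equalities as
$$x_{s,t}\,x_{i,j}=\det(v_i,v_j)\qquad\text{for all }i,j\in\{a,b,c,d\}.$$
The Pl\"ucker relation now gives $x_{s,t}^2\,[a,b,c,d]=0$, and $x_{s,t}\neq0$.
\end{proof}

\section{Cluster characters and almost split sequences}\label{section:AR}

From now on $\Lambda=\Z[q^{\pm1},u_i^{\pm1}\,|\,i\in Q_0]$, where $q$ is a new indeterminate. For a module $M$, set
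$$Z_M=\sum_\e\chi(\Gr_\e(M))\,w_M(\e),\qquad
w_M(\e)=q^{|\e|}\prod_{i\in Q_0}u_i^{-\langle\e,\alpha_i\rangle-\langle\alpha_i,\ddim M-\e\rangle}.$$
At $q=1$ we recover $X_M$. Moreover $Z_M\neq0$: only the zero submodule contributes to the coefficient of $q^0$, which is therefore a monomial.

\begin{lem}[\cite{CC,DG}]\label{lem:CC}
Let $0\fl A\fl B\stackrel{\pi}{\fl}C\fl0$ be an exact sequence of modules.
\begin{enumerate}
\item If it splits, then $Z_AZ_C=Z_B$.
\item If it is almost split, then $Z_AZ_C=Z_B+q^{\dim C}$.
\end{enumerate}
\end{lem}

\begin{proof}
Send a submodule $W\subset B$ to the pair $(U,V)=(W\cap A,\pi(W))$. The submodules lying over a given pair correspond, through $W\mapsto W/U$, to the sections of
\begin{equation}\label{eq:UV}
0\fl A/U\fl\pi^{-1}(V)/U\fl V\fl0.
\end{equation}
Those lying over $\Gr_\e(A)\times\Gr_\f(C)$ form a locally closed subset of $\Gr_{\e+\f}(B)$. Locally on $\Gr_\e(A)\times\Gr_\f(C)$, the sections are the solutions of a system of affine-linear equations whose coefficients are regular functions. Stratify according to which minors of the augmented matrix vanish. The preimage of a stratum is then either empty or the product of that stratum with an affine space. Since $w_B(\e+\f)=w_A(\e)w_C(\f)$, we obtain
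$$Z_AZ_C-Z_B=\sum_{\e,\f}\chi(N_{\e,\f})\,w_A(\e)\,w_C(\f),$$
where $N_{\e,\f}\subset\Gr_\e(A)\times\Gr_\f(C)$ is the set of pairs for which \eqref{eq:UV} does not split.

In case (1) there is no such pair. Consider case (2). If $V\neq C$, the inclusion $V\to C$ is not a split epimorphism, so it lifts to $B$, and the lift induces a section of \eqref{eq:UV}. If $U\neq0$, the projection $A\to A/U$ is not a split monomorphism, so it extends to $B$, and the extension induces a retraction of \eqref{eq:UV}. For $(U,V)=(0,C)$ we get the given sequence, which does not split. The sum thus reduces to $w_A(0)\,w_C(\ddim C)$. As $A\simeq\tau C$, this equals $q^{\dim C}$ by \eqref{eq:euler}.
\end{proof}

\section{Multiplications in regular components}\label{section:multiplication}

\subsection{The affine and wild cases}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
For $a<b$, let $M_{a,b}=R_{a+1}^{(b-a-1)}$, the module whose factors are the $R_i$ with $a<i<b$. Choose integers $\ell_i$, $i\in\Z$, with $\ell_i-\ell_{i-1}=\dim R_i$, and set
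$$x_{a,b}=q^{\ell_a}Z_{M_{a,b}}\neq0,\qquad x_{b,a}=-x_{a,b},\qquad x_{a,a}=0.$$
Note that $x_{a,a+1}=q^{\ell_a}$. For $d-a\geq3$, the almost split sequence \eqref{eq:AR} with $i=a+1$ and $n=d-a-2$ reads
$$0\fl M_{a,d-1}\fl M_{a,d}\oplus M_{a+1,d-1}\fl M_{a+1,d}\fl0,$$
and $\dim M_{a+1,d}=\ell_{d-1}-\ell_{a+1}$. Applying both parts of Lemma \ref{lem:CC} and multiplying by $q^{\ell_a+\ell_{a+1}}$, we get
$$x_{a,d-1}\,x_{a+1,d}=x_{a,d}\,x_{a+1,d-1}+x_{a,a+1}\,x_{d-1,d},$$
that is, $[a,a+1,d-1,d]=0$. By Lemma \ref{lem:ptolemy}, $[a,b,c,d]=0$ for all $a<b<c<d$. At $q=1$ this says
$$X_{M_{b,d}}X_{M_{a,c}}=X_{M_{a,d}}X_{M_{b,c}}+X_{M_{a,b}}X_{M_{c,d}}.$$
The theorem is the case $(a,b,c,d)=(-1,\,j-1,\,n,\,m+j)$, and its hypotheses say exactly that these four integers increase strictly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corol:tubes}]
Apply Theorem \ref{theorem:main} with $j+lp$ in place of $j$, and use $R_{j+lp}\simeq R_j$.
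\end{proof}

\subsection{Generalized Chebyshev polynomials}

\begin{proof}[Proof of Corollary \ref{corol:chebyshev}]
After shifting the labels we may assume $i=0$. For $j=n$ and $m=1$, Theorem \ref{theorem:main} reads
$$X_{R_0^{(n+1)}}=X_{R_n}X_{R_0^{(n)}}-X_{R_0^{(n-1)}}\qquad(n\geq1).$$
This is the recurrence defining the $P_n$, and the initial values $X_{R_0^{(0)}}=1$ and $X_{R_0^{(1)}}=X_{R_0}$ agree as well. In a tube of rank $p$ the character $X_{R_r}$ depends only on $r$ modulo $p$, which gives the second assertion.
\end{proof}

\begin{rmq}
The non-vanishing in Lemma \ref{lem:ptolemy} cannot be dropped, which is why we introduced $q$. On the indices $0,\ldots,4$, take $x_{i,i+1}=1$, $x_{i,i+2}=0$ and $x_{i,i+3}=-1$. The three relations $[a,a+1,d-1,d]=0$ hold for every value of $x_{0,4}$, whereas $[0,1,2,4]=x_{0,4}$.
\end{rmq}

\end{document}
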